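\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Assouad dimension, Nagata dimension, and reweighted nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le Donne and Rajala that the Nagata dimension of a metric space never exceeds its Assouad dimension.
The required cover is a single partition, cut out by balls whose radii are chosen one at a time.
Each radius is that of a lightest annulus, and the weights in this annulus are then multiplied by a large constant.
The proof uses no induction on the dimension, no probability, and no compactness argument.
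\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Assouad dimension and Nagata dimension both measure a metric space uniformly over all locations and scales.
The first counts how many small sets are needed to cover a large one, and it enters the study of doubling spaces and of their Euclidean embeddings, \cite{Ass83,Hei01}.
The second, which goes back to \cite{Nag58,Ass82}, asks how little the members of a cover can crowd together.
It governs Lipschitz extensions and embeddings into products of trees, \cite{LS05}.

Lang and Schlichenmaier showed in \cite{LS05} that the Nagata dimension $\dim_N$ is finite whenever the Assouad dimension $\dim_A$ is.
The optimal inequality, attained by Euclidean spaces, is \cite[Theorem 1.1]{LR15}. Our purpose is to give it a simpler proof.

\begin{theorem}[Le Donne--Rajala]\label{thm:main}
Every metric space $X$ satisfies $\dim_N X\le \dim_A X$.
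\end{theorem}

Let us recall the known approaches.
The proof in \cite{LR15} removes from the space a separated family of bounded sets, shows that the remainder obeys a covering estimate with exponent lowered by one, and starts again on the remainder.
Papasoglu \cite{Pap23} proved the analogous bound for the asymptotic dimension of graphs of polynomial growth, by a quantitative argument that can be applied to a net at each scale.
He also lowers the exponent one unit at a time, using minimal separating sets obtained by compactness.
Austad and B\"onicke \cite{AB26} carry out such an iteration for groupoids, with separating sets obtained by growing balls.
A second approach is due to Yu and Zhu \cite{YZ24}, who build on \cite{BY23} and state their bound in terms of the doubling constant.
They sample several independent random partitions, estimate the probability that a small ball is cut, apply the Lov\'asz Local Lemma, and convert the resulting padded decomposition into a cover.

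The proof below builds one partition, in one pass.
There are no remainders to decompose and no random choices to reconcile.
Their role is taken by a single estimate, \eqref{eq:weight}, which says that the weight of a ball never exceeds twice its initial upper bound.
Beyond the definitions, we only need maximal separated sets and the pigeonhole principle.

The ingredients have earlier sources.
Choosing a sparse annulus around each point of a net, and removing from each ball the preceding ones, are both steps of the proof in \cite{LR15}.
Multiplying the weight of an object each time it is cut is the reweighting technique used by Chazelle and Welzl \cite{CW89} for spanning trees with low crossing number. It is related to the potential method of Erd\H{o}s and Selfridge \cite{ES73}.
What we add is the observation that in a doubling space the multiplier can be taken proportional to the number of available annuli, with the weights remaining locally bounded. This produces the sharp exponent at once.

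Section \ref{sec:prelim} contains the definitions.
In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, and then observe that the same argument gives the bounded-scale version \cite[Theorem 5.1]{LR15}.
The results of \cite{LR15} on metric tangents are not discussed here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assouad dimension and nets}
We write $B(x,r)$ for the closed ball with center $x$ and radius $r$.

\begin{definition}[Assouad dimension]
The \emph{Assouad dimension} $\dim_A X$ is the infimum of the numbers $\alpha>0$ for which there is $C\ge1$ such that, whenever $0<r\le R$,
\begin{equation}\label{eq:assouad}
\begin{array}{l}
\text{each subset of $X$ of diameter at most $R$ can be covered by}\\
\text{at most $C(R/r)^\alpha$ sets of diameter at most $r$.}
\end{array}
\end{equation}
\end{definition}

An \emph{$r$-net} is a maximal subset of $X$ whose distinct points are at distance greater than $r$.
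By maximality, the balls of radius $r$ centered at its points cover $X$.
A set of diameter at most $r$ contains at most one point of an $r$-net $N$. Hence \eqref{eq:assouad} gives
\begin{equation}\label{eq:net}
\#\bigl(N\cap B(x,R)\bigr)\le C(2R/r)^\alpha,\qquad\text{for all }x\in X\text{ and }R\ge r.
\end{equation}
In particular, $N$ is finite or countable.

\subsection{Nagata dimension and linearly controlled dimension}
A cover of $X$ is \emph{$D$-bounded} if its members have diameter at most $D$.
It has \emph{$s$-multiplicity at most $m$} if no set of diameter at most $s$ meets more than $m$ of its members.

\begin{definition}[Nagata dimension]
The \emph{Nagata dimension} $\dim_N X$ is the infimum of the integers $k\ge 0$ for which there is $c>0$ such that, for every $s>0$, some $cs$-bounded cover of $X$ has $s$-multiplicity at most $k+1$.
Asking this only for all sufficiently small $s$ defines the \emph{linearly controlled dimension} $\dim_{LC}X$.
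\end{definition}

\section{Reweighting bounds Nagata dimension}\label{sec:proof}

Here is the idea.
Around each center we have $n$ disjoint annuli to choose from, so the lightest one carries at most $1/n$ of the nearby weight.
We can therefore afford to multiply its weight by a small multiple of $n$.
A point lying in $k$ of the chosen annuli then has weight of order $n^k$, whereas the whole ball around it has weight at most of order $n^\alpha$. For large $n$ this forces $k\le\alpha$.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\alpha>\dim_AX$, which we may assume finite, and take $C$ as in \eqref{eq:assouad}.
Set $m:=\lfloor\alpha\rfloor+1$ and $K:=20^\alpha C$.
Since $m>\alpha$, we can fix a positive integer $n$ such that
\begin{equation}\label{eq:n}
t:=\frac{n}{2K}\quad\text{and}\quad M:=Kn^\alpha\qquad\text{satisfy}\qquad t^m>2M.
\end{equation}
Note that $t>1$.
For each $s>0$ we shall find a $10ns$-bounded cover with $s$-multiplicity at most $m$.
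This gives $\dim_NX\le m-1\le\alpha$, and hence the theorem.
As \eqref{eq:assouad} is unaffected by rescaling the distance, we may take $s=1$.

Let $P$ be a $1$-net, let $\{z_1,z_2,\dots\}$ be an $n$-net, and put $D_i:=P\cap B(z_i,5n)$.
By \eqref{eq:net} with $R=10n$, each $D_j$ has at most $M$ points and meets $D_i$ for at most $K$ indices $i$.
Each $D_i$ contains the $n$ disjoint annuli
\[
A_i(\rho):=\{p\in P\,:\,\rho-2<d(p,z_i)\le\rho+2\},\qquad \rho=n,\,n+4,\,\dots,\,5n-4.
\]

\smallskip
\noindent\emph{Choice of the radii.}
Give weight $1$ to every point of $P$.
At step $i=1,2,\dots$, choose $\rho_i$ so that $A_i:=A_i(\rho_i)$ is currently the lightest of these $n$ annuli, and multiply by $t$ the weight of each of its points.
Write $w_i(S)$ for the total weight of a set $S\subset P$ after $i$ steps. We claim that
\begin{equation}\label{eq:weight}
w_i(D_j)\le 2M,\qquad\text{for all $i$ and $j$.}
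\end{equation}
This is clear for $i=0$.
If it holds for $w_0,\dots,w_{i-1}$, then $w_{l-1}(A_l)\le w_{l-1}(D_l)/n\le 2M/n$ for $1\le l\le i$.
At most $K$ of the annuli $A_l$ meet $D_j$, and therefore
\[
w_i(D_j)=w_0(D_j)+(t-1)\sum_{l=1}^{i}w_{l-1}(A_l\cap D_j)\le M+tK\,\frac{2M}{n}=2M,
\]
as claimed.
A point lying in $m$ of the annuli $A_i$ would reach the weight $t^m>2M$, contrary to \eqref{eq:weight}.
So \emph{no point of $P$ lies in $m$ of the annuli $A_i$}.

\smallskip
\noindent\emph{The cover.}
The balls $B_i:=B(z_i,\rho_i)$ cover $X$, because $n\le\rho_i\le5n$. Thus the sets
\[
U_i:=B_i\setminus\bigcup_{j<i}B_j
\]
form a $10n$-bounded partition of $X$.
Suppose that a set $E$ of diameter at most $1$ meets $m+1$ of them, and pick $p\in P$ with $E\subset B(p,2)$.
For each of these $m+1$ indices $i$ except the largest, $E$ has a point inside $B_i$ and a point outside $B_i$.
Hence $\rho_i-2<d(p,z_i)\le\rho_i+2$, that is, $p\in A_i$.
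So $p$ lies in $m$ of the annuli, which is impossible.
The partition therefore has $1$-multiplicity at most $m$.
\end{proof}

The constant in the proof is explicit: condition \eqref{eq:n} just says that
\begin{equation}\label{eq:explicit}
n>(2\cdot 20^\alpha C)^{\frac{m+1}{m-\alpha}},\qquad\text{where } m=\lfloor\alpha\rfloor+1.
\end{equation}
Moreover, only two scales were used. This yields the following form of \cite[Theorem 5.1]{LR15}, in which $X$ need not be separable.

\begin{theorem}\label{thm:local}
Let $\alpha\ge0$, $C\ge1$, and $R_0>0$, and let $n$ be an integer satisfying \eqref{eq:explicit}.
Suppose that a metric space $X$ satisfies \eqref{eq:assouad} whenever $0<r\le R\le R_0$.
Then, for $0<s\le R_0/(20n)$, there is a $10ns$-bounded cover of $X$ with $s$-multiplicity at most $\lfloor\alpha\rfloor+1$.
In particular, $\dim_{LC}X\le\alpha$.
\end{theorem}

\begin{proof}
Rescale so that $s=1$.
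The bounds involving $M$ and $K$ came from applying \eqref{eq:assouad} to sets of diameter at most $20n$, so they still hold.
The one new difficulty is that the $n$-net may be uncountable.
Join two of its points when their distance is at most $10n$.
Every vertex of this graph has at most $K$ neighbors, so every connected component is finite or countable.
Run the previous construction separately on each component. Together, the resulting sets cover $X$.
Since all radii are at most $5n-4$, sets coming from different components are at distance at least $8$.
A set of diameter at most $1$ thus meets the sets of only one component, and at most $m$ of those.
\end{proof}

\begin{remark}
In \cite{LR15} the linearly controlled dimension is defined by covers that split into separated families.
The passage to such covers is standard, compare \cite[Proposition 2.5]{LS05}, and we recall it.
Let $\{U_i\}$ be $D$-bounded with $s$-multiplicity at most $m$. Put $\delta:=s/(2m)$ and $I_k(x):=\{i: U_i\cap B(x,k\delta)\neq\emptyset\}$.
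Since $I_0(x)\ne\emptyset$ and $\#I_m(x)\le m$, the sets
\[
V_{k,I}:=\{x\,:\,I_k(x)=I_{k+1}(x)=I\},\qquad 0\le k<m,
\]
form a $(D+s)$-bounded cover.
If $x\in V_{k,I}$ and $y\in V_{k,J}$ satisfy $d(x,y)\le\delta$, then $I=I_k(x)\subset I_{k+1}(y)=J$, and $I=J$ by symmetry.
So the cover splits, according to $k$, into $m$ families that are $\delta$-separated.
\end{remark}

The last example shows that the blow-up of the exponent in \eqref{eq:explicit}, as $\alpha$ approaches $m$, cannot be avoided even for $m=1$.

\begin{example}
Let $0<\alpha<1$ and $X:=\{0,1,\dots,L\}\subset\mathbb R$, with $L\ge1$.
A subset of diameter at most $R$ is covered by at most $2\min\{L,R/r\}$ sets of diameter at most $r\le R$. Hence \eqref{eq:assouad} holds with $C=2L^{1-\alpha}$.
In a cover with $1$-multiplicity one, consecutive points lie in the same member.
That member is then all of $X$, and its diameter is $L=(C/2)^{1/(1-\alpha)}$.
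\end{example}

\end{document}
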